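\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts, amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Strong SHGH conjecture fails for ten or more points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the Strong SHGH conjecture, which bounds the multiplicity of a reduced curve at an arbitrary point of the blowup of $\PP^2$ in $r$ very general points. For every $r \geq 10$ we construct infinitely many counterexamples, which miss the conjectured bound by an amount growing linearly in $r$. We also prove the conjecture for $r \leq 8$, and for $r=9$ at the points of the anticanonical curve.
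\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, and write $X_r$ for the blowup of $\PP^2$ in $r$ very general points $p_1, \dots, p_r$. Its Picard group has a basis consisting of the class $H$ of a line and the exceptional classes $E_1, \dots, E_r$. Plane curves of degree $d$ with multiplicity at least $m_i$ at $p_i$ correspond to members of the linear system of $L=dH-\sum_i m_iE_i$. A count of conditions gives the number
\[
\chi(L)=\binom{d+2}{2}-\sum_{i=1}^r\binom{m_i+1}{2}.
\]
The Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture predicts that $h^0(L)=\chi(L)$ whenever $|L|$ has a reduced member.

To control Seshadri constants at \emph{every} point of $X_r$, one needs to know how singular a curve can be at a point $x$ in special position. Multiplicity $t$ at $x$ amounts to $\binom{t+1}{2}$ linear conditions, and $x$ moves in two dimensions. Farnik--Hanumanthu--Huizenga--Schmitz--Szemberg conjectured that, for reduced curves, no choice of $x$ saves more than two conditions. Their statement is known as the \emph{Strong}, or \emph{Generalized}, SHGH conjecture \cite[Conjecture 3.6]{FHHSS}. We give it in the form of \cite[Conjecture 2.8]{Jacob}.

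\begin{conjecture}\label{conj:strong}
Let $L=dH-\sum_i m_iE_i$ be a class on $X_r$ with $d \geq 1$ and $m_i \geq 0$, and let $t \geq 1$. If
\[
\chi(L) \leq \max\left\{\binom{t+1}{2}-2,\, 0\right\},
\]
then every curve in $|L|$ having a point of multiplicity $t$ is non-reduced.
\end{conjecture}

The case $t=1$ is equivalent to the SHGH conjecture, which is known for $r \leq 9$, see \cite{Nagata, Harbourne85}. Conjecture~\ref{conj:strong} is used in \cite{FHHSS} to study the rationality of Seshadri constants. Recently, Jacob~\cite{Jacob} deduced from it that for $r \geq 36$ there is an open set of ample classes with maximal Seshadri constant at every point. He lists the conjecture as open, even for $r=1$.

We show that Conjecture~\ref{conj:strong} is false, and we decide it for every value of $r$ other than $9$.

\begin{theorem}[Corollary~\ref{cor:false}]\label{thm:false}
Let $r=8+k$ with $k \geq 1$, and let $n$ be a prime. Set $t=nk+1$ and
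\[
L=(3nk+1)H-(nk+1)(E_1+E_2)-nk(E_3+\dots+E_8)-(E_9+\dots+E_r).
\]
Then $|L|$ contains a reduced curve with a point of multiplicity $t$, and
\[
\chi(L)=\binom{t+1}{2}-k.
\]
In particular, Conjecture~\ref{conj:strong} fails for every $r \geq 10$.
\end{theorem}

\begin{theorem}[Corollary~\ref{cor:true}]\label{thm:true}
Conjecture~\ref{conj:strong} holds for $r \leq 8$. For $r=9$, it holds whenever the point of multiplicity $t$ lies on the anticanonical curve of $X_9$.
\end{theorem}

For instance, take $n=k=2$. Given ten very general points, there is a reduced plane curve of degree $13$ with multiplicities $(5,5,4,4,4,4,4,4,1,1)$ at these points and with an additional point of multiplicity $5$. Here $\chi(L)=105-92=13=\binom{6}{2}-2$.

\subsection{Remarks on the statement of the conjecture}
Theorem~\ref{thm:false} rules out several ways of weakening Conjecture~\ref{conj:strong}. Since $k$ is arbitrary, the number $2$ cannot be replaced by any constant independent of $r$. Since $n$ is arbitrarily large, it does not help to assume that $t$ is large. For the same reason it does not help to exclude finitely many Cremona orbits of classes for each $r$, because $\chi(L)$ is constant on such an orbit.

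The parameter count fails for the following reason. A single condition on $x$ makes $p_1, \dots, p_8, x$ the base points of a Halphen pencil. Each further point $p_i$ then lies on a member of this pencil. That member has negative virtual dimension, but its existence imposes no new condition on $x$.

Two questions remain open. We do not treat the points of $X_9$ off the anticanonical curve. Moreover, our counterexamples are reducible, and we do not know whether Conjecture~\ref{conj:strong} holds for \emph{irreducible} curves when $r \geq 9$. Arguments which use the conjecture only for irreducible curves can be restated under that weaker hypothesis, and we do not claim that the conditional conclusions of \cite{FHHSS, Jacob} are false.

\subsection{Outline}
Section 2 collects what we need on virtual dimensions, period points and Halphen pencils. The period point of an anticanonical pair goes back to Looijenga~\cite{Looijenga}, see also \cite{GHK}. The study of linear systems by restriction to an anticanonical curve was developed by Harbourne~\cite{Harbourne85, Harbourne97}.

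In Section 3, we bound the virtual dimension of a reduced curve on an anticanonical pair in terms of the kernel of the period point. We then bound this kernel for all integral anticanonical curves on $X_r$ at once, and deduce Theorem~\ref{thm:true}.

Section 4 contains the proof of Theorem~\ref{thm:false}. We move $x$ along the line through $p_1$ and $p_2$ until a certain period becomes torsion of order $n$. The counterexample is the union of this line and $k$ members of the resulting Halphen pencil.

\section{Preliminaries}

\subsection{Virtual dimension}
Let $Y$ be a smooth projective rational surface. A \emph{$(-2)$-curve} on $Y$ is a smooth rational curve of self-intersection $-2$.

\begin{definition}
The \emph{virtual dimension} of a divisor $C$ on $Y$ is
\[
v(C)=\chi(\cO_Y(C))-1=\tfrac{1}{2}(C^2-K_Y \cdot C).
\]
If $C$ is a reduced curve, we write $C^-$ for the sum of those irreducible components $\Gamma$ of $C$ with $v(\Gamma)<0$.
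\end{definition}

For any two divisors $A$ and $B$ we have
\begin{equation}\label{eq:additive}
v(A+B)=v(A)+v(B)+A \cdot B,
\end{equation}
and for an integral curve $\Gamma$ the adjunction formula gives
\begin{equation}\label{eq:integral}
v(\Gamma)=p_a(\Gamma)-1-K_Y \cdot \Gamma.
\end{equation}

\begin{lemma}\label{lem:virtual}
Let $C$ be a reduced curve on $Y$.
\begin{enumerate}
\item We have $v(C) \geq v(C^-)$.
\item Every component $\Gamma$ of $C^-$ satisfies $K_Y \cdot \Gamma \geq 0$. If equality holds, then $\Gamma$ is a $(-2)$-curve.
\item If $C$ is a union of $(-2)$-curves with $s$ connected components, then $v(C) \geq -s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct integral curves have non-negative intersection, so (1) follows from \eqref{eq:additive}. Part (2) follows from \eqref{eq:integral}. For (3), we may assume by \eqref{eq:additive} that $C=R_1+\dots+R_a$ is connected. Each $R_i$ has $v(R_i)=-1$, and connectedness gives $\sum_{i<j}R_i \cdot R_j \geq a-1$. Hence $v(C) \geq -1$.
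\end{proof}

Suppose that $C \in |L|$ is a curve on $X_r$ with multiplicity $t$ at $x$. Its strict transform $\tilde{C}$ on the blowup of $x$ satisfies
\begin{equation}\label{eq:strict}
v(\tilde{C})=v(C)-\binom{t+1}{2}=\chi(L)-1-\binom{t+1}{2}.
\end{equation}
Conjecture~\ref{conj:strong} therefore asserts that for every reduced $C \in |L|$ and every $x \in C$,
\begin{equation}\label{eq:reformulation}
v(C) \geq 0 \qquad \text{and} \qquad v(\tilde{C}) \geq -2.
\end{equation}
The bound in the conjecture is non-decreasing in $t$, so it makes no difference whether one asks for multiplicity exactly $t$ or at least $t$.

\subsection{Anticanonical pairs}
By an \emph{anticanonical pair} $(Y,D)$ we mean a smooth projective rational surface $Y$ together with an \emph{integral} curve $D \in |-K_Y|$. Then $D$ has arithmetic genus one. The group $\Pic^0(D)$ of line bundles of degree zero is an elliptic curve, $\CC^\times$ or $\CC$, according as $D$ is smooth, nodal or cuspidal.

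We use two standard facts about such a curve. For any smooth point $o \in D$, the map $p \mapsto \cO_D(p-o)$ is an isomorphism from the smooth locus of $D$ to $\Pic^0(D)$. A nontrivial element of $\Pic^0(D)$ has $h^0=h^1=0$.

\begin{definition}
Let $D^\perp \subset \Pic(Y)$ be the lattice of classes orthogonal to $D$. The \emph{period point} of $(Y,D)$ is the restriction homomorphism
\[
\phi_{Y,D} \colon D^\perp \rightarrow \Pic^0(D).
\]
We write $\Lambda(Y,D)$ for its kernel.
\end{definition}

\begin{lemma}\label{lem:blowup}
Let $(Y,D)$ be an anticanonical pair, let $Y'$ be the blowup of $Y$ in a smooth point of $D$, and let $D'$ be the strict transform of $D$. Then $(Y',D')$ is an anticanonical pair with
\[
D'^2=D^2-1, \qquad \rk \Lambda(Y',D') \leq \rk \Lambda(Y,D)+1.
\]
\end{lemma}

\begin{proof}
Only the inequality needs proof. Let $E$ be the exceptional curve. The classes orthogonal to $E$ are the pullbacks from $Y$, and $D' \rightarrow D$ is an isomorphism. Hence the homomorphism $\Lambda(Y',D') \rightarrow \ZZ$ given by intersection with $E$ has kernel $\Lambda(Y,D)$.
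\end{proof}

\subsection{Halphen pencils}
The following result is classical, see \cite{Halphen} and \cite[Section 2]{CantatDolgachev}. We include the proof, since we allow $D$ to be singular.

\begin{lemma}\label{lem:halphen}
Let $(Y,D)$ be an anticanonical pair with $D^2=0$, and suppose that $\phi_{Y,D}(D)$ has finite order $n$. Then $|nD|$ is a pencil without base points. All but finitely many of its members are smooth connected curves of genus one.
\end{lemma}

\begin{proof}
Consider the exact sequences
\[
0 \rightarrow \cO_Y((j-1)D) \rightarrow \cO_Y(jD) \rightarrow \cO_D(jD) \rightarrow 0.
\]
For $0<j<n$, the last term has no cohomology. By induction, $h^0(\cO_Y((n-1)D))=1$ and $h^1(\cO_Y((n-1)D))=0$. For $j=n$ the last term is $\cO_D$. It follows that $h^0(\cO_Y(nD))=2$, and that some member of $|nD|$ is disjoint from $D$. So $|nD|$ defines a morphism $Y \rightarrow \PP^1$.

As $Y$ is rational, the Stein factorization of this morphism has the form $Y \rightarrow \PP^1 \rightarrow \PP^1$. If the second map has degree $e$, then $h^0(\cO_Y(nD))=e+1$, so $e=1$ and the fibers are connected. We conclude by generic smoothness and adjunction.
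\end{proof}

\subsection{Del Pezzo surfaces of degree one}\label{sec:dP}
The class $-K_{X_8}$ is ample of square $1$, so every member of $|-K_{X_8}|$ is integral. These members form a pencil with a single base point $o$, at which any two of them meet transversely. In particular, $o$ is a smooth point of every $D \in |-K_{X_8}|$, and
\begin{equation}\label{eq:basepoint}
\cO_D(-K_{X_8}) \cong \cO_D(o).
\end{equation}

\section{The conjecture along an anticanonical curve}

\subsection{Reduced curves and the period point}
We first show that the period point controls how negative the virtual dimension of a reduced curve can be.

\begin{proposition}\label{prop:bound}
Let $(Y,D)$ be an anticanonical pair. Every reduced curve $C$ on $Y$ satisfies
\[
v(C) \geq \min\{D^2,0\}-\rk \Lambda(Y,D).
\]
\end{proposition}

\begin{proof}
Let $\Gamma \neq D$ be a component of $C^-$. Then $K_Y \cdot \Gamma=-D \cdot \Gamma \leq 0$, so Lemma~\ref{lem:virtual}(2) shows that $\Gamma$ is a $(-2)$-curve disjoint from $D$. In particular, its class lies in $\Lambda(Y,D)$.

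Let $N$ be the sum of these curves, and let $s$ be the number of connected components of $N$. Choosing one curve from each connected component gives $s$ pairwise orthogonal classes of square $-2$. These are linearly independent, so $s \leq \rk \Lambda(Y,D)$.

Now $C^-$ is either $N$ or $N+D$, and $v(D)=D^2$. By \eqref{eq:additive} and Lemma~\ref{lem:virtual},
\[
v(C) \geq v(C^-) \geq \min\{D^2,0\}+v(N) \geq \min\{D^2,0\}-s. \qedhere
\]
\end{proof}

\subsection{Periods of very general blowups}
The point $x$ in Conjecture~\ref{conj:strong} is arbitrary, so an anticanonical curve through $x$ need not be general in its linear system. We therefore need a bound on $\Lambda(X_r,D)$ which holds for all $D$ simultaneously.

\begin{proposition}\label{prop:rank}
Let $r \leq 9$. For very general $p_1, \dots, p_r$, every integral curve $D \in |-K_{X_r}|$ satisfies
\[
\rk \Lambda(X_r,D) \leq 9-r.
\]
\end{proposition}

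\begin{proof}
An integral anticanonical curve maps isomorphically onto an integral plane cubic containing the $p_i$ as smooth points. Let $I$ be the variety of tuples $(D,p_1, \dots, p_r)$, where $D$ is an integral plane cubic and the $p_i$ are distinct smooth points of $D$. Fix linearly independent classes
\[
\gamma_j=d_jH-\sum_{i=1}^r m_{ji}E_i, \qquad 1 \leq j \leq s,
\]
orthogonal to the canonical class. Since $3d_j=\sum_i m_{ji}$, the integer matrix $M=(m_{ji})$ has rank $s$. Let $I_\gamma \subset I$ be the locus where all the $\gamma_j$ restrict trivially to $D$. A line bundle of degree zero on an integral curve is trivial if and only if it has a nonzero section, so $I_\gamma$ is closed by semicontinuity.

Fix $D$, and identify its smooth locus with $G=\Pic^0(D)$. The fiber of $I_\gamma$ over $D$ is contained in a fiber of the homomorphism $G^r \rightarrow G^s$ defined by $M$. Multiplication by a nonzero integer is surjective on $G$, so this homomorphism is surjective, and its fibers have dimension $r-s$. Cubics depend on $9$ parameters, and therefore
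\[
\dim I_\gamma \leq 9+r-s.
\]
If $s>9-r$, this is less than $2r$, and the image of $I_\gamma$ in $(\PP^2)^r$ lies in a proper closed subset. There are countably many choices of $\gamma_1, \dots, \gamma_s$, so a very general tuple avoids all these subsets.
\end{proof}

We can now prove the positive part of our result.

\begin{corollary}\label{cor:true}
Let $C$ be a reduced curve on $X_r$ and let $x \in C$. Suppose that $r \leq 8$, or that $r=9$ and $x$ lies on the anticanonical curve. Then the inequalities \eqref{eq:reformulation} hold.
\end{corollary}

\begin{proof}
Let $Y$ be the blowup of $X_r$ in $x$, with exceptional curve $E$.

{\bf Case 1:} $r=9$. The unique anticanonical curve $D$ is smooth, with $D^2=0$. Proposition~\ref{prop:rank} gives $\Lambda(X_9,D)=0$, so $v(C) \geq 0$ by Proposition~\ref{prop:bound}. By Lemma~\ref{lem:blowup}, the strict transform $\tilde{D}$ satisfies $\tilde{D}^2=-1$ and $\rk \Lambda(Y,\tilde{D}) \leq 1$. Applying Proposition~\ref{prop:bound} on $Y$ gives $v(\tilde{C}) \geq -2$.

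{\bf Case 2:} $r=8$. Since $-K_{X_8}$ is ample, Lemma~\ref{lem:virtual} shows that $C^-=0$ and $v(C) \geq 0$. Choose $D \in |-K_{X_8}|$ through $x$, and recall that $D$ is integral.

If $x$ is a smooth point of $D$, then $\tilde{D}^2=0$ and $\rk \Lambda(Y,\tilde{D}) \leq 2$ by Lemma~\ref{lem:blowup} and Proposition~\ref{prop:rank}. Proposition~\ref{prop:bound} again gives $v(\tilde{C}) \geq -2$.

If $x$ is a singular point of $D$, it is a double point. Then $\tilde{D}$ is a smooth rational curve with $K_Y \cdot \tilde{D}=1$, so $v(\tilde{D})=-2$, and we have $-K_Y \sim \tilde{D}+E$. Let $\Gamma \neq D$ be a component of $C$. If $x \in \Gamma$, then
\[
-K_Y \cdot \tilde{\Gamma} \geq E \cdot \tilde{\Gamma}>0.
\]
If $x \notin \Gamma$, then $-K_Y \cdot \tilde{\Gamma}=-K_{X_8} \cdot \Gamma>0$. By Lemma~\ref{lem:virtual}, the curve $\tilde{C}^-$ is either $0$ or $\tilde{D}$, and $v(\tilde{C}) \geq -2$.

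{\bf Case 3:} $r \leq 7$. Case 2 applies to all tuples outside a countable union of proper closed subsets $Z_j \subset (\PP^2)^8$. Since $(p_1, \dots, p_r)$ is very general, the fiber of each $Z_j$ over it is a proper closed subset of $(\PP^2)^{8-r}$. We may therefore complete it to a tuple as in Case 2, choosing the new points off the image of $C$ in $\PP^2$. Blowing up these points changes neither $v(C)$ nor $v(\tilde{C})$.
\end{proof}

\section{Counterexamples}

\subsection{Torsion periods along a line}
In this section we write $X=X_8$, and use the notation of Section~\ref{sec:dP}. Let $\ell \subset X$ be the strict transform of the line through $p_1$ and $p_2$. It has class $H-E_1-E_2$, so $\ell^2=K_X \cdot \ell=-1$. The class
\[
\alpha=\ell+K_X
\]
satisfies $\alpha^2=-2$ and $K_X \cdot \alpha=0$.

Every $D \in |-K_X|$ has $D \cdot \ell=1$. It therefore meets $\ell$ transversely in a single point $x_D$, which is a smooth point of $D$. The base point $o$ does not lie on $\ell$, since otherwise the member of $|-K_X|$ through a second point of $\ell$ would meet $\ell$ twice. By \eqref{eq:basepoint}, we obtain
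\begin{equation}\label{eq:period}
\phi_{X,D}(\alpha)=\cO_D(x_D-o) \not\cong \cO_D.
\end{equation}

\begin{lemma}\label{lem:torsion}
For every prime $n$, there is a curve $D \in |-K_X|$ such that $\phi_{X,D}(\alpha)$ has order $n$. For any such $D$, the point $x_D$ lies on none of the exceptional curves $E_1, \dots, E_8$.
\end{lemma}

\begin{proof}
Let $Z$ be the blowup of $X$ in $o$, with exceptional curve $O$. The pencil $|-K_X|$ gives an elliptic fibration $Z \rightarrow \PP^1$ with section $O$ and fiber class $F=-K_Z$. Its fibers are identified with the members of $|-K_X|$, so they are integral. Consider the class
\[
S=O+n\alpha+n^2F.
\]
This is the usual formula for the $n$-th multiple of the section $\ell$ in the Mordell--Weil group (see \cite{Shioda}), and we check directly that it is the class of a section.

Since $\alpha$ is orthogonal to $O$ and $F$, we have
\[
S^2=-1, \qquad S \cdot F=1, \qquad S \cdot O=n^2-1.
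\]
Thus $\chi(\cO_Z(S))=1$. The class $K_Z-S$ is negative on the nef class $F$, so $h^2(\cO_Z(S))=0$, and $S$ is effective. As $S \cdot F=1$ and all fibers are integral, we can write $S \sim S_0+aF$ with $S_0$ a section and $a \geq 0$. Adjunction gives $S_0^2=-1$, so $-1=S^2=-1+2a$ and $a=0$.

Since $S_0 \cdot O>0$, the sections $S_0$ and $O$ meet. Let $D$ be the fiber through a common point. The two sections cut out the same divisor on $D$, and $F$ restricts trivially to $D$. Hence $n\alpha$ restricts trivially to $D$. By \eqref{eq:period}, and because $n$ is prime, $\phi_{X,D}(\alpha)$ has order $n$.

For the second claim, note that $\ell$ is disjoint from $E_3, \dots, E_8$. Suppose that $x_D \in E_i$ with $i \in \{1,2\}$. As $D \cdot E_i=1$, both $\ell$ and $E_i$ restrict to $\cO_D(x_D)$. Then $\Lambda(X,D)$ contains the nonzero classes $n\alpha$ and $\ell-E_i$. They are linearly independent, since only the first involves $E_3$. This contradicts Proposition~\ref{prop:rank}.
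\end{proof}

\subsection{Construction of the curves}

\begin{proposition}\label{prop:curves}
Let $n$ be a prime and let $r=8+k$ with $k \geq 1$. For every $(p_1, \dots, p_r)$ in a nonempty Zariski open subset of $(\PP^2)^r$, there are a point $x \in \PP^2 \setminus \{p_1, \dots, p_r\}$ and a reduced plane curve of degree $3nk+1$ whose multiplicity is exactly
\begin{itemize}
\item $nk+1$ at $p_1$, $p_2$ and $x$,
\item $nk$ at $p_3, \dots, p_8$,
\item $1$ at $p_9, \dots, p_r$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix very general points $p_1, \dots, p_8$, choose $D$ as in Lemma~\ref{lem:torsion}, and set $x=x_D$. By that lemma, we may view $x$ as a point of $\PP^2$ distinct from $p_1, \dots, p_8$. Let $Y$ be the blowup of $X$ in $x$, and let $\tilde{D}$ and $R$ be the strict transforms of $D$ and $\ell$. Then $(Y,\tilde{D})$ is an anticanonical pair with $\tilde{D}^2=0$. Under the isomorphism $\tilde{D} \cong D$, we have by \eqref{eq:basepoint} and \eqref{eq:period}
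\[
\phi_{Y,\tilde{D}}(\tilde{D})=\cO_D(o-x)=\phi_{X,D}(\alpha)^{-1},
\]
which has order $n$. By Lemma~\ref{lem:halphen}, the pencil $|n\tilde{D}|$ defines a genus one fibration $g \colon Y \rightarrow \PP^1$.

The curve $R$ is a $(-2)$-curve with $R \cdot \tilde{D}=0$, so it is contained in a fiber of $g$. This fiber is singular, so $R$ is disjoint from every smooth fiber. A smooth fiber is an irreducible curve of genus one in the class $-nK_Y$. Its image in $\PP^2$ is therefore an irreducible curve of degree $3n$, with multiplicity exactly $n$ at each of $p_1, \dots, p_8, x$.

Now choose $p_9, \dots, p_r \in \PP^2 \setminus \{p_1, \dots, p_8, x\}$ lying on pairwise distinct smooth fibers $G_1, \dots, G_k$ of $g$. This is a nonempty open condition on $(p_9, \dots, p_r)$. The curves $R, G_1, \dots, G_k$ are smooth and pairwise disjoint. The image of
\[
R+G_1+\dots+G_k
\]
in $\PP^2$ is thus a reduced curve with the required degree and multiplicities.

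Finally, let $W \subset (\PP^2)^r$ be the set of tuples of distinct points for which a point $x$ and a curve as in the statement exist. Reducedness and prescribed multiplicities are constructible conditions, so $W$ is constructible by Chevalley's theorem. We have shown that the fiber of $W$ over a very general point of $(\PP^2)^8$ is dense in $(\PP^2)^k$. Hence $W$ is dense, and so contains a nonempty open subset.
\end{proof}

\begin{corollary}\label{cor:false}
With the notation of Theorem~\ref{thm:false}, the linear system $|L|$ on $X_r$ contains a reduced curve with a point of multiplicity $t$, and $\chi(L)=\binom{t+1}{2}-k$. Conjecture~\ref{conj:strong} fails for every $r \geq 10$.
\end{corollary}

\begin{proof}
A very general tuple $(p_1, \dots, p_r)$ lies in the open subset of Proposition~\ref{prop:curves} for every prime $n$. The strict transform on $X_r$ of the plane curve given there is a reduced member of $|L|$, with multiplicity $t=nk+1$ at $x$. Writing $a=nk$, we compute
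\[
\chi(L)=\binom{3a+3}{2}-2\binom{a+2}{2}-6\binom{a+1}{2}-k=\frac{a^2+3a+2}{2}-k=\binom{t+1}{2}-k.
\]
If $r \geq 10$, then $k \geq 2$, so $L$ and $t$ satisfy the hypothesis of Conjecture~\ref{conj:strong} but not its conclusion.
\end{proof}

\begin{remark}
On the blowup of $X_r$ in $x$, the curve constructed in the proof of Proposition~\ref{prop:curves} is the disjoint union of a $(-2)$-curve and $k$ elliptic curves of self-intersection $-1$. Each has virtual dimension $-1$, so $v(\tilde{C})=-k-1$, in agreement with \eqref{eq:strict}. For $r=9$ this gives equality in the second inequality of \eqref{eq:reformulation}.
\end{remark}

\begin{remark}
For $r \geq 11$ there is also a counterexample which uses only the Cayley--Bacharach theorem. The cubics through $p_1, \dots, p_8$ all pass through the ninth base point $o$. The union of the three which pass through $p_9$, $p_{10}$ and $p_{11}$ is a reduced curve of class
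\[
9H-3(E_1+\dots+E_8)-E_9-E_{10}-E_{11}
\]
with a triple point at $o$, and this class has $\chi=4=\binom{4}{2}-2$. Here both parameters of $x$ are spent on creating the pencil. A Halphen pencil of index $n \geq 2$ costs only one, and the second can be spent on placing $x$ on $\ell$. This is what lowers the number of points from eleven to ten.
\end{remark}

\end{document}
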